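\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{keythm}{Theorem}
\renewcommand{\thekeythm}{\Alph{keythm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{condR}{Condition (R)}
\newtheorem*{condP}{Condition (P)}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\D}{\mathsf{D}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

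\title[A counterexample to the NMMP conjecture]{A counterexample to the noncommutative\\ minimal model program conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Halpern-Leistner's noncommutative minimal model program predicts semiorthogonal decompositions which are canonical up to mutation, and compatible with every morphism $f\colon X\to Y$ of smooth projective varieties with $\mathrm{R}f_*\cO_X=\cO_Y$. We disprove this in each dimension at least four, using rational varieties fibred in surfaces with $p_g=q=0$. If compatibility with the projective bundle formula is also required, we show that such decompositions exist up to dimension two and no further.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}

\subsection*{Background}
Blowups and fibrations give semiorthogonal decompositions of the derived category $\D(X)$ of a variety. One would like to treat the components as invariants of~$X$, but the Jordan--H\"older property fails~\cite{BGS,Kuz}. Kontsevich conjectured that there is nevertheless a preferred decomposition, well defined up to mutation and compatible with geometric operations, see \cite[Conjecture~1.1]{ESS}. Its cohomological counterpart is the theory of atoms of Katzarkov, Kontsevich, Pantev and Yu~\cite{KKPY}.

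Halpern-Leistner~\cite{HL} gave a precise form to this expectation in his conjecture on the \emph{noncommutative minimal model program} (NMMP). There the preferred decompositions arise from paths of stability conditions, and they respect the decomposition
\begin{equation}\label{eq.basic}
\D(X)=\big\langle \ker f_*,\ f^*\D(Y)\big\rangle
\end{equation}
for each morphism $f\colon X\to Y$ of smooth projective varieties with $\mathrm{R}f_*\cO_X=\cO_Y$.

\subsection*{Existing work}
The program was carried out for curves in~\cite{HL}. Paths of the predicted kind were constructed for blowups of surfaces by Karube~\cite{Kar}, and for Grassmannians, quadrics and certain cubics by Karube, Robotis and Zuliani~\cite{KRZ}. An equivariant version is due to Wu and Zhang~\cite{WZ}.

Elagin, Schneider and Shinder~\cite{ESS} constructed canonical decompositions in dimension at most two, compatible with~\eqref{eq.basic} when $f$ has rational general fibre. In line with quantum cohomology, they leave an Enriques surface undecomposed, whereas the NMMP conjecture requires its structure sheaf to split off. This difference is not yet a contradiction: we will see that, for surfaces, the extra splitting can be made consistently.

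In the negative direction, Haiden and Wu~\cite{HW} showed that the Jordan--H\"older property still fails when the components are required to carry stability conditions. Nordskova~\cite{Nor} found a threefold with infinitely many mutation classes of full exceptional collections. These results produce inequivalent decompositions, and leave open whether a consistent choice can be made among them.

\subsection*{This paper}
We show that no choice has the compatibility required by the NMMP conjecture. The argument does not depend on how the decompositions are selected, and makes no use of stability conditions or quantum cohomology. It compares two descriptions of one rational fourfold, as an iterated blowup and as a fibration over a surface.

\subsection{Setting}\label{sect.setting}
Varieties are smooth, connected and projective over $\CC$, and functors are derived. A morphism $f\colon X\to Y$ is \emph{acyclic} if $\cO_Y\to f_*\cO_X$ is an isomorphism.\footnote{Such a morphism is called a derived contraction in~\cite{ESS}.} A variety is acyclic if its morphism to a point is.

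\begin{defn}
A \emph{system of decompositions} on a class $\cV$ of varieties assigns to each $X\in\cV$ one mutation equivalence class of semiorthogonal decompositions of $\D(X)$. The members of this class are called \emph{canonical}.
\end{defn}

We study systems with the following refinement property.

\begin{condR}
For each acyclic $f\colon X\to Y$ with $X,Y\in\cV$, there is a canonical decomposition $\langle\sA_1,\dots,\sA_m\rangle$ of $\D(Y)$ such that some canonical decomposition of $\D(X)$ refines
\[
\big\langle \ker f_*,\ f^*\sA_1,\dots,f^*\sA_m\big\rangle .
\]
\end{condR}

The NMMP conjecture \cite[Section~1]{HL} has four parts, (A)--(D), and is stated relative to a base. Take the base to be a point. Part~(A) then attaches a semiorthogonal decomposition of $\D(X)$ to each generic value of a parameter, and asserts that these decompositions are mutation equivalent. It therefore gives a system on the class of all varieties. Part~(D) asserts that, for each acyclic $f$, two of the decompositions so attached to $X$ and $Y$ are related as in~(R). So the conjecture implies the existence of a system satisfying~(R).

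\subsection{Failure of the conjecture}

\begin{keythm}\label{thm.A}
Let $n\geq4$, and let $\cV$ contain all rational surfaces and all rational $n$-folds. Then no system of decompositions on $\cV$ satisfies~\textnormal{(R)}. In particular, parts \textnormal{(A)} and \textnormal{(D)} of the NMMP conjecture cannot both hold, and the conjecture is false.
\end{keythm}

An atomic theory in the sense of \cite[Definition~1.2]{ESS} satisfies a stronger form of~(R) for a chosen class of morphisms. Hence there is also no atomic theory in dimension at most four for the class of all acyclic morphisms.

\subsection{Blowups and fibrations}
Theorem~\ref{thm.A} comes from the following geometry.

\begin{keythm}\label{thm.B}
There is a rational fourfold $X_0$ such that for every $k\geq1$ there are morphisms
\[
X_0\xleftarrow{\ \pi\ }X_k\xrightarrow{\ f_k\ }Y_k
\]
with the following properties.
\begin{enumerate}
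\item $\pi$ is a composition of $2k$ blowups, each along a $\PP^1$-bundle over a curve of genus two.
\item $f_k$ is acyclic, and $Y_k$ is a blowup of $\PP^1\times\PP^1$ at $k$ distinct points.
\item $\ker\pi_*$ has a semiorthogonal decomposition into $4k$ derived categories of curves of genus two, and contains $k$ mutually orthogonal exceptional objects.
\end{enumerate}
\end{keythm}

We outline how this gives Theorem~\ref{thm.A}. Condition~(R) for $f_k$, and for the blowups giving $Y_k$, forces at least $k$ canonical components of $\D(X_k)$ to be generated by an exceptional object. On the other hand, the centres of $\pi$ carry no exceptional objects. Condition~(R) for these blowups then bounds the number of such components in terms of $X_0$ alone. For large $k$ this is a contradiction.

To prove Theorem~\ref{thm.B}, we find a pencil of acyclic surfaces with a member $W_1\cup W_2$, where each $W_i$ is a $\PP^1$-bundle over a curve of genus two. Its product with $\PP^1$ is a fourfold $X_0$ over $\PP^1\times\PP^1$, with fibre $W_1\cup W_2$ at every point of a line. Blowing up such a point in the base can be matched by blowing up first $W_1$ and then $W_2$ in the total space, and we may do this as often as we like.

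\begin{rem}
The smooth members of our pencil are surfaces isogenous to a product with group $(\mathbb Z/3)^2$, as studied by Bauer and Catanese~\cite{BC}. Degenerations of surfaces isogenous to a product were described by van Opstall~\cite{vO} and Liu~\cite{Liu}. That a gluing of derived categories of curves may contain an exceptional object, as in part~(3), was shown by Alexeev and Kuznetsov~\cite{AK} with a different construction. What matters here is that the exceptional objects are pulled back along an acyclic morphism, so that a canonical decomposition has to account for them.
\end{rem}

\subsection{Projective bundles}
For a $\PP^1$-bundle $f\colon X\to Y$, both terms of~\eqref{eq.basic} are copies of $\D(Y)$, and it is natural to ask that both be decomposed canonically. This gives the following condition, which is not part of the NMMP conjecture.

\begin{condP}
Let $f\colon X=\PP(V)\to Y$ be the projectivization of a rank two bundle with $X,Y\in\cV$, and let $M$ be a line bundle on $X$ of degree $-1$ on the fibres. Then there is a canonical decomposition $\langle\sA_1,\dots,\sA_m\rangle$ of $\D(Y)$ such that some canonical decomposition of $\D(X)$ refines
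\[
\big\langle f^*\sA_1\otimes M,\dots,f^*\sA_m\otimes M,\ f^*\sA_1,\dots,f^*\sA_m\big\rangle .
\]
\end{condP}

The bundles $M$ here are exactly the tautological bundles of the presentations $X=\PP(V\otimes L)$, for line bundles $L$ on $Y$. With this condition added, we determine the precise range of dimensions.

\begin{keythm}\label{thm.C}
The class of varieties of dimension at most $n$ has a system of decompositions satisfying \textnormal{(R)} and \textnormal{(P)} if and only if $n\leq2$.
\end{keythm}

Existence is a small modification of the main theorem of~\cite{ESS}. Nonexistence is proved on the product of an Enriques surface with $\PP^1$, independently of Theorem~\ref{thm.A}.

\subsection{Further questions}
Both obstructions use acyclic morphisms whose general fibres are not rationally connected. We do not rule out a system satisfying~(R) only for birational morphisms, or only for morphisms with rationally connected general fibre. In particular, we do not disprove Kontsevich's conjecture for the steps of the minimal model program, the D-equivalence conjecture, or the proposal in~\cite{HL} relating stability conditions to the quantum differential equation. It is natural to ask whether part~(D) holds when restricted to rationally connected fibres.

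We also do not know whether (R) alone can be satisfied in dimension three.

\subsection*{Conventions}
We write $\D(X)$ for the bounded derived category of coherent sheaves. Equivalences are exact and $\CC$-linear. In a decomposition $\langle\sA_1,\dots,\sA_m\rangle$ we have $\Hom(\sA_j,\sA_i)=0$ for $j>i$, and zero components are omitted. A \emph{refinement} is obtained by replacing each $\sA_i$ with a semiorthogonal decomposition of it, possibly the trivial one.

\section{Preliminaries}

\subsection{Mutations}
The components of a semiorthogonal decomposition of $\D(X)$ are admissible, and adjacent components may be mutated~\cite{BK}. Left mutation replaces $\sA,\sB$ with $\mathsf L_{\sA}\sB,\sA$. Here $\mathsf L_{\sA}$ is defined by the triangle
\begin{equation}\label{eq.mut}
ii^!b\to b\to\mathsf L_{\sA}b\to
\end{equation}
where $i$ is the inclusion of $\sA$ and $i^!$ its right adjoint. It restricts to an equivalence $\sB\to\mathsf L_{\sA}\sB$. Right mutation is defined dually, using the left adjoint $i^*$. Thus mutation equivalent decompositions have the same components, up to equivalence and reordering.

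We call a component \emph{exceptional} if it is generated by a single exceptional object. Such a component is equivalent to $\D(\pt)$, so has no nontrivial semiorthogonal decomposition.

\subsection{Numerical Grothendieck groups}
Let $\chi$ be the Euler form on $K_0(X)_\QQ$. Its left and right kernels agree by Serre duality, and we write $N(X)$ for the quotient by this kernel. By Riemann--Roch, $\dim N(X)$ is at most the sum of the even Betti numbers of $X$. For an admissible subcategory $\sA\subset\D(X)$, let $N(\sA)$ be the image of $K_0(\sA)_\QQ$ in $N(X)$.

\begin{lem}\label{lem.num}
We have the following.
\begin{enumerate}
\item $\chi$ is nondegenerate on $N(\sA)$, and $\dim N(\sA)$ depends only on the equivalence class of the category $\sA$.
\item If $\sA=\langle\sA_1,\dots,\sA_m\rangle$ then $N(\sA)=\bigoplus_jN(\sA_j)$.
\end{enumerate}
\end{lem}

\begin{proof}
For $a\in K_0(\sA)_\QQ$ and $x\in K_0(X)_\QQ$ we have $\chi(a,x)=\chi(a,i^!x)$ and $\chi(x,a)=\chi(i^*x,a)$. So $a$ vanishes in $N(X)$ exactly when it lies in the left kernel of the Euler form of $\sA$, and likewise for the right kernel. This gives~(1).

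For~(2), the $N(\sA_j)$ span $N(\sA)$. Choose a basis of each. The Gram matrix of the combined list is block triangular, with invertible diagonal blocks by~(1), so the list is linearly independent.
\end{proof}

\subsection{Acyclic morphisms}
If $f$ is acyclic then $f^*$ is fully faithful by the projection formula, which gives~\eqref{eq.basic}. We use the following two results.

\begin{thm}[Orlov~\cite{Orl}]\label{thm.orlov}
The following morphisms $f\colon X\to Y$ are acyclic.
\begin{enumerate}
\item The blowup along a smooth subvariety $W$ of codimension two. Here $\ker f_*\simeq\D(W)$.
\item The projectivization of a rank two bundle. Here $\ker f_*=f^*\D(Y)\otimes M$, for any line bundle $M$ of degree $-1$ on the fibres.
\end{enumerate}
\end{thm}

\begin{thm}[{Koll\'ar \cite[Theorem~7.1]{Kol}}]\label{thm.kollar}
A surjective morphism of smooth complex projective varieties is acyclic if its general fibre $F$ is connected with $H^i(F,\cO_F)=0$ for all $i>0$.
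\end{thm}

\subsection{Varieties without exceptional objects}
The following will be applied to the centres of our blowups. It is of a familiar kind, and we include a proof.

\begin{prop}\label{prop.noexc}
Let $\varphi\colon W\to B$ be a smooth morphism from a variety to a curve of positive genus. Then $\D(W)$ contains no exceptional object.
\end{prop}

\begin{proof}
Suppose that $E$ is exceptional. Let $\cH$ be the degree zero cohomology sheaf of $\varphi_*\mathcal{H}om(E,E)$. It is a coherent sheaf of unital $\cO_B$-algebras. A bounded complex on a smooth curve is the sum of its shifted cohomology sheaves, so $H^1(B,\cH)$ is a summand of $\Ext^1(E,E)=0$.

Suppose that $\cH$ has rank $r>0$. It acts by left multiplication on its quotient by torsion, which is locally free of rank $r$. The trace of this action, divided by $r$, is a retraction of the unit $\cO_B\to\cH$. Then $H^1(B,\cO_B)\neq0$ embeds in $H^1(B,\cH)$, a contradiction.

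So $\cH$ vanishes on a nonempty affine open set $U\subset B$. The endomorphism ring of the restriction of $E$ to $\varphi^{-1}(U)$ is $\cH(U)=0$, hence $E$ is supported on finitely many fibres. By d\'evissage, its class in $K_0(W)$ is a sum of classes $\iota_*a$, with $\iota$ the inclusion of a fibre. Classes supported on different fibres are orthogonal for $\chi$. Each fibre is a smooth divisor with trivial normal bundle, so $\iota^*\iota_*a=0$ and
\[
\chi(\iota_*a,\iota_*a')=\chi(\iota^*\iota_*a,a')=0 .
\]
We conclude that $\chi(E,E)=0$, whereas an exceptional object has $\chi(E,E)=1$.
\end{proof}

\section{A pencil of acyclic surfaces}\label{sect.pencil}

In this section we construct the threefold on which Theorem~\ref{thm.B} is based.

\begin{prop}\label{prop.pencil}
There is a threefold $T$ with a surjective morphism $t\colon T\to\PP^1$ such that:
\begin{enumerate}
\item $T$ is rational.
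\item The general fibre of $t$ is a connected acyclic surface.
\item The scheme-theoretic fibre over $0$ is $W_1+W_2$, where $W_1$ and $W_2$ are smooth surfaces meeting transversally, and $W_i$ is a $\PP^1$-bundle over a curve $B_i$ of genus two.
\end{enumerate}
\end{prop}

Let $G=\mu_3\times\mu_3$ act on $\PP^1\times\PP^1$ by $(\zeta,\xi)\cdot(x,y)=(\zeta x,\xi y)$, and put $G_1=\mu_3\times1$ and $G_2=1\times\mu_3$. Call the four points of $\{0,\infty\}^2$ the \emph{corners}. An element of $G$ outside $G_1\cup G_2$ fixes only the corners. Consider the following pencil of $G$-invariant curves of bidegree $(3,3)$.
\begin{equation}\label{eq.pencil}
C_\lambda\colon\quad (x^3-1)(y^3-1)=\lambda\,(x^3+1)(y^3+1),\qquad\lambda\in\PP^1
\end{equation}

\begin{lem}\label{lem.curves}
The curve $C_\lambda$ contains a corner only if $\lambda=\pm1$. For $\lambda\notin\{0,\infty,\pm1\}$ it is smooth and connected of genus four, and $G$ acts faithfully on it with quotient $\PP^1$.
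\end{lem}

\begin{proof}
Put $h(u)=(u-1)/(u+1)$, so that the pencil is given by the rational function $h(x^3)h(y^3)$. The first claim holds as $h(0)=-1$ and $h(\infty)=1$.

The quotient by $G$ is the map $(x,y)\mapsto(u,v)=(x^3,y^3)$, branched along the four lines $u=0,\infty$ and $v=0,\infty$. For $\lambda\notin\{0,\infty,\pm1\}$, the curve $h(u)h(v)=\lambda$ is the graph of an automorphism of $\PP^1$. It therefore meets each of the four lines transversally, and it avoids their intersection points. So its preimage $C_\lambda$ is a smooth $G$-cover of $\PP^1$. A smooth curve of bidegree $(3,3)$ is connected of genus four.
\end{proof}

The curves $C_0$ and $C_\infty$ meet transversally in $18$ points. Let $\Sigma$ be the blowup of $\PP^1\times\PP^1$ at these points. Then $G$ acts on $\Sigma$, and we have a $G$-invariant morphism $c\colon\Sigma\to\PP^1$ with fibres $C_\lambda$.

Let $\Gamma$ be the member $C_2$ of the pencil, with its $G$-action twisted by the automorphism
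\[
\theta(\zeta,\xi)=(\zeta\xi,\zeta\xi^{-1})
\]
of $G$. This $\theta$ sends the nontrivial elements of $G_1\cup G_2$ outside $G_1\cup G_2$. Since $C_2$ contains no corner, both $G_1$ and $G_2$ act freely on $\Gamma$. By Riemann--Hurwitz the curves
\[
B_i=\Gamma/G_i
\]
have genus two. We still have $\Gamma/G\cong\PP^1$.

\begin{lem}\label{lem.free}
Let $U=\PP^1\setminus\{\pm1\}$. The diagonal action of $G$ on $c^{-1}(U)\times\Gamma$ is free.
\end{lem}

\begin{proof}
A nontrivial element of $G_1\cup G_2$ has no fixed point on $\Gamma$. An element outside $G_1\cup G_2$ has no fixed point on $C_\lambda$ for $\lambda\in U$, by Lemma~\ref{lem.curves}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.pencil}]
Let $T$ be a projective resolution of the singular threefold $(\Sigma\times\Gamma)/G$ which is an isomorphism over its smooth locus, and let $t$ be induced by $c$. By Lemma~\ref{lem.free}, we have an \'etale quotient map
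\begin{equation}\label{eq.etale}
c^{-1}(U)\times\Gamma\longrightarrow t^{-1}(U)
\end{equation}
over $U$.

\medskip\noindent(1) The field $K=\CC(\Gamma)$ is Galois with group $G$ over the rational function field $K^G=\CC(\Gamma/G)$. By the normal basis theorem, there are $\alpha,\beta\in K^\times$ on which $G$ acts by the same characters as on $x$ and $y$ respectively. Then $x/\alpha$ and $y/\beta$ are invariant, so
\[
\CC(T)=K(x/\alpha,\,y/\beta)^G=K^G(x/\alpha,\,y/\beta)
\]
is purely transcendental over $\CC$.

\medskip\noindent(2) For $\lambda\notin\{0,\infty,\pm1\}$, the fibre is the free quotient $F=(C_\lambda\times\Gamma)/G$, which is smooth and connected. Both $C_\lambda/G$ and $\Gamma/G$ are rational, so
\[
H^1(F,\cO_F)=H^1(C_\lambda,\cO)^G\oplus H^1(\Gamma,\cO)^G=0 .
\]
Furthermore $\chi(\cO_F)=(1-4)^2/9=1$, and hence $H^2(F,\cO_F)=0$.

\medskip\noindent(3) The fibre $C_0$ of $c$ is reduced. It is the union of the $G$-invariant smooth divisors $Z_1=\{y^3=1\}$ and $Z_2=\{x^3=1\}$, which meet transversally. As \eqref{eq.etale} is \'etale, the fibre of $t$ over $0$ is the sum of the smooth divisors $W_i=(Z_i\times\Gamma)/G$, and these also meet transversally.

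Now $Z_i$ consists of three disjoint lines, permuted transitively by $G$ with stabilizer $G_i$. Hence $W_i\cong(\PP^1\times\Gamma)/G_i$. Since $G_i$ acts freely on $\Gamma$, the projection $W_i\to B_i$ is smooth with fibres $\PP^1$. By Tsen's theorem it is the projectivization of a rank two bundle.
\end{proof}

\section{Blowups and fibrations}

In this section we prove Theorem~\ref{thm.B}. With $T$ as in Proposition~\ref{prop.pencil}, put
\[
f_0=t\times\mathrm{id}\colon\ X_0=T\times\PP^1\longrightarrow Y_0=\PP^1\times\PP^1 .
\]
For each integer $j\geq1$ let $p_j=(0,j)\in Y_0$, with ideal sheaf $\mathfrak m_j$. The fibre of $f_0$ over $p_j$ is $(W_1\cup W_2)\times\{j\}$.

\begin{defn}
Let $Y_j$ be the blowup of $Y_{j-1}$ at $p_j$. Let $X_j'$ be the blowup of $X_{j-1}$ along $W_1\times\{j\}$, and let $X_j$ be the blowup of $X_j'$ along the strict transform $W_{2,j}$ of $W_2\times\{j\}$.
\end{defn}

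This makes sense because the earlier blowups do not alter a neighbourhood of $p_j$ or of its fibre. Let $E_j$ be the divisor on $X_j$ given by the sum of the exceptional divisor of $X_j\to X_j'$ and the pullback of the exceptional divisor of $X_j'\to X_{j-1}$.

\begin{lem}\label{lem.local}
We have $W_{2,j}\cong W_2$ and $\mathfrak m_j\cdot\cO_{X_j}=\cO(-E_j)$.
\end{lem}

\begin{proof}
We show that $W_{2,j}\to W_2$ is an isomorphism, and that $\mathfrak m_j\cdot\cO_{X'_j}$ is the product of the ideals of the exceptional divisor and of $W_{2,j}$. The second claim of the lemma then follows on blowing up $W_{2,j}$.

Away from $W_1\cap W_2$ the fibre over $p_j$ is smooth, and both statements are clear. At a point of $W_1\cap W_2$, choose local analytic coordinates $(a,b,w)$ on $T$ with
\[
t=ab,\qquad W_1=\{a=0\},\qquad W_2=\{b=0\},
\]
and let $z$ be a coordinate on $\PP^1$ centred at $j$. Then $\mathfrak m_j$ generates the ideal $(ab,z)$, and $X'_j$ is the blowup of the ideal $(a,z)$. It has two charts.

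In the chart $z=az'$, the exceptional divisor is $\{a=0\}$ and
\[
(ab,z)=(a)\cdot(b,z').
\]
The strict transform of $\{b=z=0\}$ is $\{b=z'=0\}$. It has coordinates $(a,w)$, so maps isomorphically to $\{b=z=0\}$.

In the chart $a=za'$, the exceptional divisor is $\{z=0\}$ and $(ab,z)=(z)$. The strict transform of $\{b=z=0\}$ does not meet this chart. This proves both statements.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.B}]
The fourfold $X_0$ is rational by Proposition~\ref{prop.pencil}(1). Let $\pi\colon X_k\to X_0$ be the composition of the blowups above.

\medskip\noindent(1) The centres are copies of $W_1$ and $W_2$ by Lemma~\ref{lem.local}, so this is Proposition~\ref{prop.pencil}(3). In particular all the $X_j'$ and $X_j$ are smooth projective rational fourfolds.

\medskip\noindent(2) By Lemma~\ref{lem.local}, the ideal $\mathfrak m_1\cdots\mathfrak m_k$ becomes invertible on $X_k$. By the universal property of blowing up, $f_0\pi$ lifts to a morphism $f_k\colon X_k\to Y_k$. It agrees with $f_0$ over the complement of $p_1,\dots,p_k$. So it is surjective, and its general fibre is connected and acyclic by Proposition~\ref{prop.pencil}(2). It is then acyclic by Theorem~\ref{thm.kollar}.

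\medskip\noindent(3) By Theorem~\ref{thm.orlov}(1), $\ker\pi_*$ decomposes into $k$ copies of each of $\D(W_1)$ and $\D(W_2)$. By Theorem~\ref{thm.orlov}(2), $\D(W_i)$ decomposes into two copies of $\D(B_i)$.

Let $\ell_1,\dots,\ell_k\subset Y_k$ be the exceptional curves. The sheaves $\cO_{\ell_j}(\ell_j)$ are exceptional and mutually orthogonal, and so are their pullbacks under the fully faithful functor $f_k^*$. Keep the notation $E_j$ for the pullback of $E_j$ to $X_k$. By Lemma~\ref{lem.local} we have $f_k^*\ell_j=E_j$, so
\[
f_k^*\cO_{\ell_j}(\ell_j)=\operatorname{Cone}\big(\cO_{X_k}\to\cO_{X_k}(E_j)\big).
\]
For a blowup along a smooth centre of codimension two with exceptional divisor $E$, the map $\cO\to\cO(E)$ pushes forward to an isomorphism, because $\cO_E(E)$ has degree $-1$ on the fibres of $E$. Applying this twice, with the projection formula, shows that $\pi_*$ annihilates the cone.
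\end{proof}

\section{Failure of the conjecture}

We now prove Theorem~\ref{thm.A}. Fix a system of decompositions on a class $\cV$, satisfying~(R). Since (R) allows a component to split further after pullback, exceptional components can appear under any acyclic morphism. To control this we use two numbers.

\begin{defn}
For $X\in\cV$ take a canonical decomposition $\D(X)=\langle\sA_1,\dots,\sA_m\rangle$. Let $e(X)$ be the number of exceptional components, and put
\[
u(X)=\sum_i\dim N(\sA_i),
\]
where the sum is over those $i$ for which $\sA_i$ \emph{contains} an exceptional object.
\end{defn}

By Lemma~\ref{lem.num}(1), both numbers depend only on the components up to equivalence and reordering. So they do not depend on the choice of canonical decomposition.

\begin{prop}\label{prop.count}
Let $X,Y\in\cV$.
\begin{enumerate}
\item $e(X)\leq u(X)\leq\dim N(X)$.
\item If $f\colon X\to Y$ is acyclic, then $e(X)\geq e(Y)$. The inequality is strict if $\ker f_*\simeq\D(\pt)$.
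\item If $f\colon X\to Y$ is acyclic and $\ker f_*$ contains no exceptional object, then $u(X)\leq u(Y)$.
\end{enumerate}
\end{prop}

\begin{proof}
Each exceptional component contributes $1$ to $u(X)$, so (1) follows from Lemma~\ref{lem.num}(2). For the rest, use (R) to take a canonical decomposition $\langle\sA_1,\dots,\sA_m\rangle$ of $\D(Y)$, and one of $\D(X)$ which refines
\[
\big\langle\ker f_*,\ f^*\sA_1,\dots,f^*\sA_m\big\rangle .
\]
We have $f^*\sA_i\simeq\sA_i$, and exceptional components survive any refinement. This gives~(2).

For (3), consider the contributions to $u(X)$. The components inside $\ker f_*$ contribute nothing. The same holds for those inside $f^*\sA_i$ when $\sA_i$ contains no exceptional object. For each remaining $i$, the components inside $f^*\sA_i$ together contribute at most $\dim N(f^*\sA_i)=\dim N(\sA_i)$, by Lemma~\ref{lem.num}. These bounds sum to $u(Y)$.
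\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.A}]
Suppose that a system on $\cV$ satisfies~(R). Take the varieties of Theorem~\ref{thm.B}, and put $Q=\PP^{n-4}$. For a blowup of a point on a surface, the kernel of pushforward is equivalent to $\D(\pt)$. Also the composition $X_k\times Q\to X_k\to Y_k$ is acyclic. So Proposition~\ref{prop.count}(2) gives
\begin{equation}\label{eq.lower}
e(X_k\times Q)\ \geq\ e(Y_k)\ \geq\ k .
\end{equation}

On the other hand, $X_k\times Q\to X_0\times Q$ is a composition of blowups of rational $n$-folds, along centres $W_i\times Q$ of codimension two. Each centre is smooth over the curve $B_i$ of genus two. By Theorem~\ref{thm.orlov}(1) and Proposition~\ref{prop.noexc}, the kernel of pushforward along each single blowup contains no exceptional object. Applying Proposition~\ref{prop.count}(3) to the blowups one at a time, and using Proposition~\ref{prop.count}(1), we get
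\begin{equation}\label{eq.upper}
e(X_k\times Q)\ \leq\ u(X_k\times Q)\ \leq\ u(X_0\times Q)\ \leq\ \dim N(X_0\times Q).
\end{equation}
The last number is finite and independent of $k$. For larger $k$, the inequalities \eqref{eq.lower} and \eqref{eq.upper} contradict each other. The statement on the NMMP conjecture follows by Section~\ref{sect.setting}.
\end{proof}

\begin{rem}
Mutation equivalence was used only to see that $e$ and $u$ are well defined. So Theorem~\ref{thm.A} remains true if the canonical decompositions of a variety are merely required to have the same components, up to equivalence and reordering.
\end{rem}

\section{Projective bundles}

In this final section we prove Theorem~\ref{thm.C}, which combines Propositions~\ref{prop.three} and~\ref{prop.two} below. The obstruction in dimension three uses the following invariant of mutation classes.

Suppose given a splitting $N(X)=V_0\oplus V_1$ with $\chi(V_0,V_1)=\chi(V_1,V_0)=0$. Call a decomposition of $\D(X)$ \emph{adapted} if, for each component $\sA$, the space $N(\sA)$ lies in $V_0$ or in $V_1$.

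\begin{lem}\label{lem.adapted}
Refinements and mutations of an adapted decomposition are adapted.
\end{lem}

\begin{proof}
This is clear for refinements. Consider the left mutation of $\sB$ through $\sA$, and take $b\in\sB$. By~\eqref{eq.mut} we have $[\mathsf L_{\sA}b]=[b]-[i^!b]$. If $N(\sA)$ and $N(\sB)$ lie in the same summand, then so does this class. Otherwise $\chi(a,i^!b)=\chi(a,b)=0$ for all $a\in\sA$. Then $[i^!b]=0$ in $N(X)$ by Lemma~\ref{lem.num}(1), and $N(\mathsf L_{\sA}\sB)=N(\sB)$. The argument for right mutation is the same, using the left adjoint.
\end{proof}

\begin{prop}\label{prop.three}
Let $S$ be an Enriques surface, and let $\cV$ contain $\pt$, $S$ and $X=S\times\PP^1$. Then no system on $\cV$ satisfies both \textnormal{(R)} and \textnormal{(P)}.
\end{prop}

\begin{proof}
Suppose that such a system exists. As $K_S$ is numerically trivial, $\chi$ is symmetric on $N(S)$. Let $N_0=\QQ[\cO_S]$, and let $N_1$ be its orthogonal. Since $\chi(\cO_S,\cO_S)=1$, we have $N(S)=N_0\oplus N_1$.

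By (R) for $S\to\pt$, some canonical decomposition of $\D(S)$ refines $\langle\cO_S^\perp,\cO_S\rangle$, which is adapted to this splitting. By Lemma~\ref{lem.adapted}, every canonical decomposition of $\D(S)$ is adapted. By Lemma~\ref{lem.num}(2), each of them therefore has a component $\sA$ with $N(\sA)=N_0$.

Let $f\colon X\to S$ be the projection. By Theorem~\ref{thm.orlov}(2) and the K\"unneth formula, we have $N(X)=N(S)\otimes N(\PP^1)$ with the product Euler form. So the subspaces $V_i=N_i\otimes N(\PP^1)$ give a splitting as above. Condition~(P) with $M=\cO_S\boxtimes\cO(-1)$ gives a canonical decomposition of $\D(X)$ which is adapted to it. By Lemma~\ref{lem.adapted}, every canonical decomposition of $\D(X)$ is adapted.

Now take an ample line bundle $L$ on $S$, and apply (P) with $M=L\boxtimes\cO(-1)$. For the component $\sA$ with $N(\sA)=N_0$, the space $N(f^*\sA\otimes M)$ is the line spanned by $[L]\otimes[\cO(-1)]$. By Lemma~\ref{lem.num}(2), any decomposition of $f^*\sA\otimes M$ has a component whose classes span this line. Since the resulting canonical decomposition of $\D(X)$ is adapted, $[L]$ lies in $N_0$ or in $N_1$.

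In the first case $[L]=[\cO_S]$ by comparing ranks, so $\chi(\cO_S,L)=1$. In the second case $\chi(\cO_S,L)=0$. But Riemann--Roch gives $\chi(\cO_S,L)=1+L^2/2>1$, a contradiction.
\end{proof}

For existence we use the following, which is the case of the trivial group in \cite[Theorem~1.3 and Example~1.4]{ESS}.

\begin{thm}[Elagin--Schneider--Shinder]\label{thm.ess}
There is a system of decompositions on the varieties of dimension at most two which satisfies \textnormal{(R)} for all acyclic morphisms with rational general fibre, including birational morphisms. For a rational surface, all components of its canonical decompositions are exceptional.
\end{thm}

\begin{prop}\label{prop.two}
There is a system on the varieties of dimension at most two which satisfies \textnormal{(R)} and \textnormal{(P)}.
\end{prop}

\begin{proof}
Call a surface \emph{special} if it is acyclic and of nonnegative Kodaira dimension. We keep the system of Theorem~\ref{thm.ess} on all other varieties.

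Let $X$ be special, and let $\rho\colon X\to S$ be the morphism to its minimal model. Factor $\rho$ into blowups of points $q_1,\dots,q_r$, in this order and possibly infinitely near. Let $P_i$ be the pullback to $X$ of the sheaf $\cO(-1)$ on the exceptional curve over $q_i$. We take as canonical the mutation class of
\begin{equation}\label{eq.special}
\D(X)=\big\langle P_r,\dots,P_1,\ \rho^*(\cO_S^\perp),\ \cO_X\big\rangle .
\end{equation}
This class is independent of the factorization. Indeed, $X$ determines the set of points $q_i$ with its partial order of being infinitely near, and factorizations correspond to linear extensions of this order. Any two linear extensions differ by successive swaps of adjacent incomparable elements. Such a swap exchanges two objects $P_i$ with disjoint supports, and so is a mutation.

\medskip\noindent(R) Let $f\colon X\to Y$ be acyclic. Its general fibre is acyclic by base change. If $X$ is not special, then neither is $Y$, and the general fibre is a point, $\PP^1$, or an acyclic surface of negative Kodaira dimension. Such a surface is rational, so Theorem~\ref{thm.ess} applies in each case.

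If $X$ is special then it is not ruled, so $Y$ is not a curve. If $Y$ is a point, \eqref{eq.special} has the required form. Otherwise $f$ is birational and $Y$ is special with the same minimal model. We then use~\eqref{eq.special} for a factorization of $\rho$ which passes through $Y$.

\medskip\noindent(P) Let $f\colon X\to Y$ be a $\PP^1$-bundle, so that $Y$ is a point or a curve. If $Y$ is a point or has positive genus, then $\D(Y)$ has no nontrivial semiorthogonal decomposition~\cite{Oka}, and (P) follows from (R) and Theorem~\ref{thm.orlov}(2).

Finally let $Y=\PP^1$. By (R) for $Y\to\pt$, the canonical decompositions of $\D(Y)$ have two exceptional components. By (R) for $f$ and Theorem~\ref{thm.ess}, there is then a canonical decomposition
\[
\D(X)=\big\langle\sB_1,\sB_2,\ f^*\sA_1,f^*\sA_2\big\rangle
\]
with $\langle\sA_1,\sA_2\rangle$ canonical, where the $\sB_i$ are exceptional and $\langle\sB_1,\sB_2\rangle=f^*\D(\PP^1)\otimes M$. Up to shifts, the full exceptional collections on $\PP^1$ are the pairs $(\cO(a),\cO(a+1))$, and these are all mutation equivalent. So mutations turn $\sB_1,\sB_2$ into $f^*\sA_1\otimes M,\ f^*\sA_2\otimes M$, as required.
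\end{proof}

\end{document}
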